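\documentclass{amsbook}
\usepackage{amssymb}
\numberwithin{section}{chapter}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{Reducing the Identity Problem for Special Semigroups to Groups with Two Defining Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

Consider a semigroup with identity, presented over a finite alphabet by relations
\[
A_i=1\qquad(i=1,\dots,k),
\]
where no $A_i$ is longer than $\ell$. Following G.~S.~Makanin \cite{Mak}, we call it a \emph{$(k,\ell)$-semigroup}; the usual modern name is a special monoid. Its \emph{maximal subgroup} consists of its two-sided invertible elements. When this is the whole semigroup, we speak of a \emph{$(k,\ell)$-group}.

The \emph{identity problem} (word problem) asks whether two given words are equal. The left and right \emph{divisibility problems} ask whether, for given $X$ and $Y$, there is a word $Z$ with $X=YZ$, respectively $X=ZY$. One problem \emph{reduces} to another if it can be solved with an oracle for the other. Two problems are \emph{equivalent} if each reduces to the other.

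Makanin \cite[Chapter~1]{Mak}, extending work of S.~I.~Adian \cite{Ad}, proved the following theorem, which we quote in its usual modern form \cite{Zh,NB}: the maximal subgroup of a $(k,\ell)$-semigroup $\Pi$ is a $(k,\ell)$-group, and the identity and divisibility problems of $\Pi$ reduce to the identity problem of that group. In particular, the identity problem of $\Pi$ is equivalent to that of a group with $k$ relations.

In Section~2.3 we show that two relations suffice, however large $k$ is:

\begin{quote}\itshape
For every $(k,\ell)$-semigroup $\Pi$ there is a $(2,\ell')$-group $\Gamma$ on two generators which contains the maximal subgroup of $\Pi$ and whose identity problem is equivalent to that of $\Pi$. Both divisibility problems of $\Pi$ reduce to the identity problem of $\Gamma$.
\end{quote}

The number $2$ is best possible, since one-relator groups have solvable identity problem (W.~Magnus \cite{Mag}). The relations become longer, and we give no bound on $\ell'$.

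V.~V.~Borisov \cite{Bo} found a group with $12$ relations and unsolvable identity problem, and M.~Kegel, S.~Y.~Li and Q.~Ren \cite{KLR} found one with $9$. The closest earlier work is \cite{Two}, which constructs a group with a two-generator, two-relation semigroup presentation containing every finitely presented group. Thus the existence of an embedding into a two-relator group is known. But a universal group has an identity problem of the largest recursively enumerable degree, so a reduction to it never yields an algorithm. For a theorem of Makanin's kind the two-relator group must be no harder than the group we started with.

Section~2.2 provides such a group, with control of the running time:

\begin{quote}\itshape
Every finitely presented group $G$ embeds in a $(2,\ell')$-group $\Gamma$ on two generators such that the identity problems of $G$ and $\Gamma$ reduce to each other in deterministic polynomial time.
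\end{quote}

This is related to \cite{Two} as C.~R.~J.~Clapham's theorem \cite{Cl2} is to G.~Higman's embedding theorem \cite{Hi}. Our proof does not use \cite{Two}. One consequence is that two-relator groups have identity problems of all recursively enumerable degrees.

It is natural to ask whether $\Pi$ itself, and not only its maximal subgroup, embeds in a $(2,\ell')$-semigroup. In Section~2.4 we prove that in general it does not, and that no fixed number of relations suffices.

The proof has two parts. In Chapter~1 we embed $G$ in a group whose essential relations have the form $[z_e,r_e]=1$, where the generators $z_e$ have different prime orders. In Chapter~2 we represent the generators by the primary components of conjugates of one element, in quotients of subgroups of a Baumslag--Solitar group. This allows all the relations to be merged into a single commutator.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For finitely generated groups, $H\preceq G$ means that the identity problem of $H$ is solvable in deterministic polynomial time with an oracle for that of $G$. This relation is transitive and does not depend on the generating sets. Normal forms in amalgams, HNN extensions and trees of groups \cite{LS,Se} are taken as known.

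\chapter{Groups defined by commutation relations}

Throughout this chapter $G$ is a fixed finitely presented group.

\section{Embedding in a group generated by involutions}

\begin{lemma}\label{amalgam}
Let $H=A*_CB$, where $A,B,C$ are finitely generated and $A,B\preceq G$. Suppose that from each word $w$ of $H$ one can compute in polynomial time a word $\rho(w)$ in the generators of $C$, such that $\rho(w)=w$ in $H$ whenever $w\in C$. Then $H\preceq G$.

Such a map $\rho$ exists in each of the following cases:
\begin{enumerate}
\item[(a)] $C$ is a retract of $H$;
\item[(b)] a homomorphism from $H$ to a finite direct product of finitely generated virtually free groups maps $C$ isomorphically onto a product of subgroups of the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a word of length $n$, we maintain a partition of it into subwords. For each subword we keep an equal word of $A$ or of $B$, the two factors alternating. To test whether a subword $w$ lies in $C$, compare the word kept for it with $\rho(w)$ in the corresponding factor. If they are equal and there is more than one subword, write $\rho(w)$ in the other factor and merge it with its neighbours.

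There are at most $n$ merges. Each adds polynomially many letters, because $\rho$ is applied only to subwords of the input. When no merge is possible, either several subwords remain and the input is nontrivial, or one remains and is tested in its factor.

In case (a), apply the retraction. In case (b), apply the homomorphism and rewrite each coordinate, when possible, in the generators of the given subgroup. For a fixed finitely generated subgroup of a virtually free group this takes polynomial time, by passing to a free subgroup of finite index and reading the word in a Stallings graph.
\end{proof}

Let $D$ be the free product of four groups $\gp{d_i}$ of order $2$. The elements $\sigma=d_1d_2$ and $\sigma'=d_3d_4$ freely generate a free group. For a finitely presented group $H$ put
\[
\nu(H)=\gp{H\times H,\ D\mid (h,1)^{\sigma}=(h,h),\ (h,1)^{\sigma'}=(1,h)},
\]
where $h$ runs through the generators of $H$. This is a variant of the mitosis of Baumslag, Dyer and Heller \cite{BDH}.

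\begin{lemma}\label{mitosis}
The group $\nu(H)$ is finitely presented, contains $H\times H$, and is generated by finitely many involutions. Moreover $\nu(H)\preceq H$.
\end{lemma}

\begin{proof}
Form the HNN extension of $H\times H$ with stable letters $\sigma,\sigma'$ and the displayed relations. During Britton reduction, store each element of $H\times H$ as a pair of words $(w_1,w_2)$, and call $\max(|w_1|,|w_2|)$ its weight. A reduction is recognised by one question about $H$. It replaces the pair by one of $(w_1,w_1)$, $(w_1,1)$, $(1,w_1)$, $(w_2,1)$. The total weight never increases, so this HNN extension is $\preceq H$.

The group $\nu(H)$ is its amalgam with $D$ along $\gp{\sigma,\sigma'}$. Killing $H\times H$ maps $\nu(H)$ onto $D$, so Lemma~\ref{amalgam}(b) applies.

Finally, $(1,h)=[(h,1),\sigma]$, and $(h,1)$ is conjugate to $(1,h)$. Hence the conjugates of the $d_i$ generate $\nu(H)$, and finitely many of them suffice.
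\end{proof}

\begin{lemma}\label{wirtinger}
There is a group $\widetilde E\preceq G$ whose commutator subgroup contains $G$, and which has a finite presentation of the following kind. The generators form a set $\Sigma_0$ of distinct involutions. The relations are their squares and a non-empty set of relations
\begin{equation}\label{conj}
\xi^\eta=\zeta\qquad(\xi,\eta,\zeta\in\Sigma_0,\ \xi\neq\eta).
\end{equation}
\end{lemma}

\begin{proof}
Put $H=\nu(G)$ and $E=\nu(H)$. Choose finite sets of involutions $I_1,I_2$ generating $H\times1$ and $1\times H$, and let $I=I_1\cup I_2\cup\{d_1,\dots,d_4\}$. Write $E=\gp{I\mid R}$, where $R$ is a finite set of positive words. Define $\widetilde E$ by the generators $I$ and the relations
\[
\xi^2=[\xi,r]=1\quad(\xi\in I,\ r\in R),\qquad
[\xi_1,\xi_2]=1\quad(\xi_1\in I_1,\ \xi_2\in I_2).
\]
This is a central extension of $E$ in which the preimages of $H\times1$ and $1\times H$ commute. We show that it splits.

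Lift $D$ by $d_i\mapsto d_i$. For $h\in H$ take any lift $\tilde h$ of $(h,1)$ and put $\varphi_2(h)=[\tilde h,\sigma]$. This element does not depend on the lift. It lies over $(1,h)$, so it commutes with the preimage of $H\times1$. Therefore
\[
\varphi_2(gh)=\tilde h^{-1}\varphi_2(g)\tilde h^{\sigma}=\varphi_2(g)\varphi_2(h).
\]
Put $\varphi_1(h)=\sigma'\varphi_2(h)\sigma'^{-1}$. This is a lift of $(h,1)$, so
\[
\varphi_1(h)^\sigma=\varphi_1(h)\varphi_2(h),\qquad \varphi_1(h)^{\sigma'}=\varphi_2(h).
\]
Thus all relations of $\nu(H)$ hold for the chosen lifts, and we have a section.

It follows that $\widetilde E$ is the direct product of $E$ and an abelian group. The latter is finite, since $\widetilde E$ is generated by finitely many involutions. Hence $\widetilde E\preceq G$. Also $G$ embeds in $\varphi_2(H)\le[\widetilde E,\widetilde E]$.

Let $\Sigma_0\subset\widetilde E$ be the set of elements $\xi^{r'}$, where $\xi\in I$ and $r'$ is a prefix, possibly empty, of a word in $R$. Take the squares and all true relations of the form \eqref{conj}. Together with the identity $\xi^\xi=\xi$, they allow each conjugation by $r'$ to be carried out letter by letter. So they express $\Sigma_0$ in terms of $I$ and imply the defining relations of $\widetilde E$.
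\end{proof}

\section{Passing to a single involution}

\begin{lemma}\label{single}
The group $\widetilde E$ embeds in a group $J\preceq G$ with a presentation
\begin{equation}\label{J}
J=\gp{\theta,f_1,\dots,f_d\mid \theta^2=[\theta,h_1]=\dots=[\theta,h_s]=1},
\end{equation}
where $h_s=g_1\theta^{g_2}g_3$, and $h_1,\dots,h_{s-1},g_1,g_2,g_3$ are words in the $f_i^{\pm1}$.
\end{lemma}

\begin{proof}
Let $W=\widetilde E*\gp{\theta\mid\theta^2}$. Replace the triple $(\xi,\eta,\zeta)$ of each relation \eqref{conj} by the four triples
\[
(\xi^\theta,\theta,\xi),\qquad(\xi^\theta,\eta,\xi^{\theta\eta}),\qquad
(\theta,\eta,\theta^\eta),\qquad(\xi^{\theta\eta},\theta^\eta,\zeta).
\]
Number all the new triples as $(\xi_i,\eta_i,\zeta_i)$, starting from $i=0$. Let $\Sigma\subset W$ consist of $\Sigma_0$ and their entries. Then $W$ is presented by the generators $\Sigma$, their squares, and the relations $\xi_i^{\eta_i}=\zeta_i$. Indeed, in each group of four, the first three relations define the new entries and the fourth becomes $\xi^\eta=\zeta$.

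Each pair $(\xi_i,\eta_i)$ is conjugate in $W$ to a pair of one of the forms
\begin{equation}\label{pairs}
(\xi,\theta),\qquad(\theta,\eta),\qquad(\theta\xi\theta,\eta)\ \text{ with }\xi\ne\eta,
\end{equation}
where $\xi,\eta\in\Sigma_0$. So each pair generates an infinite dihedral group. We may therefore define $J$ as the HNN extension of $W$ with stable letters $t_\xi$ ($\xi\in\Sigma$, $\xi\neq\theta$) and $t_i$ ($i>0$), and relations
\[
\theta^{t_\xi}=\xi,\qquad \xi_0^{t_i}=\xi_i,\qquad \eta_0^{t_i}=\eta_i .
\]

For $i>0$, the relation $\xi_i^{\eta_i}=\zeta_i$ can now be replaced by $\zeta_0^{t_i}=\zeta_i$. Put $t_\theta=1$ and eliminate the generators $\xi=\theta^{t_\xi}$ other than $\theta$. The relation $\xi_0^{t_i}=\xi_i$ then says that $\theta$ commutes with $t_{\xi_0}t_it_{\xi_i}^{-1}$, and similarly for $\eta_i$ and $\zeta_i$. The relation $\xi_0^{\eta_0}=\zeta_0$ says that $\theta$ commutes with $t_{\xi_0}\theta^{t_{\eta_0}}t_{\zeta_0}^{-1}$. Renaming the stable letters $f_1,\dots,f_d$ gives \eqref{J}.

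It remains to show that $J\preceq G$. With the oracle, normal forms in the free product $W$ are computed in polynomial time. Membership in an associated subgroup, and the expression as an alternating word in its two generators, can be read from the normal form by \eqref{pairs}. We must bound the growth of words during Britton reduction.

Let $\|g\|$ be the number of syllables in the normal form of $g\in W$, not counting any syllable $\theta$ which stands between two different elements of $\widetilde E$. In a product, the status of a surviving syllable can change only next to the junction. Hence
\[
\|gg'\|\le\|g\|+\|g'\|+O(1).
\]
An alternating word of length $n$ in any of the pairs \eqref{pairs} represents an element $g$ with $\|g\|=n+O(1)$. The same then holds for the finitely many pairs $(\xi_i,\eta_i)$.

So one Britton reduction increases by at most a constant the sum of $\|g\|$ over the elements $g$ standing between the stable letters. For an input of length $n$ this sum remains $O(n)$, and each of the at most $n$ reductions writes $O(n)$ new letters.
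\end{proof}

\section{Separation of the relations}

All the commutators in \eqref{J} have the same first entry. We now give each of them its own generator, by a device similar to Higman's treatment of joins of benign subgroups \cite{Hi}.

Take generators $u,v,z_0,\dots,z_s,y_1,\dots,y_s$. To each generator $x$ assign a prime $o(x)$, so that these primes are distinct, $o(z_s)=2$ and $o(v)>2d$. Define the words
\[
f_i=u^{v^{2i-1}}\bigl(u^{v^{2i}}\bigr)^{-1},\qquad
\theta_0=z_0,\qquad \theta_e=z_e^{\,y_e\theta_{e-1}}\quad(1\le e\le s).
\]
From now on $h_1,\dots,h_s$ are written with these $f_i$, and with $\theta_s$ in place of $\theta$. Put
\[
r_e=y_e\theta_{e-1}\,h_e\,\theta_{e-1}^{-1}y_e^{-1}.
\]
Then $[z_e,r_e]$ is conjugate to $[\theta_e,h_e]$ in the free group. It involves only $u,v,z_0,\dots,z_e,y_1,\dots,y_e$.

\begin{definition}
The group $\Lambda$ has the above generators and the following relations:
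\begin{enumerate}
\item[(i)] $x^{o(x)}=1$ for every generator $x$;
\item[(ii)] all pairs of generators commute, except $(u,v)$, $(z_0,v)$, and $(z_e,y_f)$ with $e\le f$;
\item[(iii)] $[z_e,r_e]=1$ for $e=1,\dots,s$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{delete}
Delete from $[z_e,r_e]$ all occurrences of one or more of the generators occurring in it. The resulting word is trivial by virtue of the relations \textup{(ii)} between its remaining generators.
\end{lemma}

\begin{proof}
Work in the group defined by (ii) alone, where deleting generators is a retraction. It suffices to delete one generator from $[\theta_e,h_e]$.

Deleting $u$ or $v$ makes every $f_i$ trivial. Then $h_e=1$ for $e<s$, and $h_s=\theta_s$.

Deleting $z_f$ gives $\theta_f=1$, and deleting $y_f$ gives $\theta_f=z_f^{\theta_{f-1}}=z_f$. In both cases $\theta_e$ becomes equal to a word in generators $z_g,y_g$ with $g\ge1$. So it commutes with $u$ and $v$, and hence with $h_e$.
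\end{proof}

For a set $T$ of generators, let $\Lambda_T$ be defined by $T$ and those relations of $\Lambda$ which involve only $T$. By Lemma~\ref{delete}, $\Lambda_T$ is a retract of $\Lambda$.

We pass from $J$ to $\Lambda$ through a sequence of groups. For $0\le e\le s$, let $A_e$ have the generators $u,v$ and $z_f,y_f$ ($f>e$), with the relations (i) and (ii) between them. Thus $A_s$ is $X=\gp u*\gp v$, and $X$ is a direct factor of every $A_e$. Each $A_e$ is a graph product of finite groups. It is built from finite groups by direct products and amalgams over retracts, so its identity problem is solvable in polynomial time.

Let $J_e$ be obtained from $A_e$ by adding a \emph{generator} $\theta_e$ and the relations
\[
\theta_e^{o(z_e)}=[\theta_e,u]=1,\qquad
[\theta_e,h_f]=1\ \ (f\le e),\qquad
[\theta_e,z_f]=[\theta_f,h_f]=1\ \ (f>e).
\]
For $f>e$, the symbol $\theta_f$ still abbreviates $z_f^{\,y_f\theta_{f-1}}$. Note that $J_0=\Lambda$. As in Lemma~\ref{delete}, killing $\theta_e$ retracts $J_e$ onto $A_e$. Killing $A_e$ retracts $J_e$ onto the cyclic group $\gp{\theta_e}$ of order $o(z_e)$.

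\begin{lemma}\label{start}
The group $J$ embeds in $J_s$, and $J_s\preceq G$.
\end{lemma}

\begin{proof}
Let $J'=J*_{\gp\theta}(\gp\theta\times\gp u)$, and let $F$ be the free group on $f_1,\dots,f_d$. By \eqref{J}, the group $J'$ retracts onto $\gp\theta$ and also onto $\gp u*F$.

In $X$, the subgroups $\gp{u^{v^i}}$ for $0\le i\le2d$ generate their free product. So $u$ and the words $f_i$ generate $\gp u*F$ there as well. Hence $J_s=J'*_{\gp u*F}X$, and this group retracts onto $X$. Apply Lemma~\ref{amalgam}(a) to $J'$ and Lemma~\ref{amalgam}(b) to $J_s$.
\end{proof}

\begin{lemma}\label{step}
For $1\le e\le s$, the group $J_e$ embeds in $J_{e-1}$, and $J_{e-1}\preceq J_e$.
\end{lemma}

\begin{proof}
Write $z=z_e$ and $y=y_e$. Let $J'=J_e*_{A_e}A_{e-1}$. Killing $z,y,\theta_e$ retracts $J'$ onto $A_e$, so $J'\preceq J_e$. Killing $A_e$ maps $J'$ onto $\gp z*\gp y*\gp{\theta_e}$.

The subgroup
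\[
L=\gp{u,h_1,\dots,h_{e-1}}\times\gp{z_{e+1},\dots,z_s}\le A_e
\]
commutes with $z$, $y$ and $\theta_e$. The two homomorphisms just described show that $L,z,z^y,\theta_e$ generate in $J'$ the group
\[
C=L\times\bigl(\gp z*\gp{z^y}*\gp{\theta_e}\bigr).
\]

Now take $\theta_{e-1}$ of order $o(z_{e-1})$, and consider
\[
\Omega=(\gp z\times\gp{\theta_{e-1}})*\gp{z^y}\ \le\
\Omega'=(\gp z\times\gp{\theta_{e-1}})*\gp y.
\]
The kernel of the projection $\Omega\to\gp{\theta_{e-1}}$ is the free product of $\gp z$ and the conjugates of $\gp{z^y}$ by the powers of $\theta_{e-1}$. So $C$ embeds in $L\times\Omega$, with $\theta_e\mapsto z^{y\theta_{e-1}}$.

The amalgam $J'*_C(L\times\Omega)$ is obtained from $J'$ by adding the generator $\theta_{e-1}$, its order relation, its commutation with $L$ and $z$, and the relation $\theta_e=z^{y\theta_{e-1}}$. Eliminate $\theta_e$. Its order relation and its commutation with $L$ become redundant, while $[\theta_e,h_e]=1$ remains. This is the presentation of $J_{e-1}$, so $J_e$ embeds in $J_{e-1}$.

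The group $J_{e-1}$ maps onto each of $X$, $\gp{z_{e+1},\dots,z_s}$ and $\Omega'$, by killing the other generators. Together these maps send $C$ isomorphically onto a product of subgroups of the three virtually free groups. Lemma~\ref{amalgam}(b) completes the proof.
\end{proof}

Lemmas~\ref{wirtinger}, \ref{single}, \ref{start} and \ref{step} give the result of this chapter.

\begin{theorem}\label{ThLambda}
The group $G$ embeds in $[\Lambda,\Lambda]$, and $\Lambda\preceq G$.
\end{theorem}

\chapter{Algorithmic problems and two defining relations}

\section{Construction of the group $\Gamma$}

Divide the generators of $\Lambda$ into the two sets
\[
P=\{u,z_0,\dots,z_s\},\qquad Q=\{v,y_1,\dots,y_s\},
\]
and put $p=\prod_{x\in P}o(x)$ and $q=\prod_{y\in Q}o(y)$. Define
\[
\alpha(u)=\alpha(v)=0,\quad\alpha(z_e)=\alpha(y_e)=2e,\qquad
\beta(u)=\beta(v)=1,\quad\beta(z_e)=\beta(y_e)=0.
\]
For $x\in P$ and $y\in Q$ let $\delta(x,y)=\max\{\alpha(x)-\alpha(y),\ \beta(x)-\beta(y)\}$. Explicitly,
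\begin{equation}\label{delta}
\delta(u,v)=0,\quad\delta(u,y_f)=1,\quad\delta(z_e,v)=2e,\quad
\delta(z_e,y_f)=\max\{2(e-f),0\}.
\end{equation}
Thus $\delta\ge0$, and $\delta$ vanishes exactly on the exceptional pairs in (ii).

The group $\Gamma$ will have generators $c,t$, and its first relation will be $c^pt^{-1}c^qt=1$. For the elements $c_j=c^{t^j}$ this gives
\begin{equation}\label{BS}
c_j^{\,p}c_{j+1}^{\,q}=1.
\end{equation}
It follows that $c_j^{(pq)^m}\in\gp{c_i}$ whenever $|i-j|\le m$. It also follows that, for $|j|\le m$, the element $c_j^{\,p^{m-j}q^{m+j}}$ equals $\omega_m^{\pm1}$, where $\omega_m=c_0^{(pq)^m}$.

Let $B_m$ be defined by the generators $c_{-m},\dots,c_m$, the relations \eqref{BS} between them, and $\omega_m=1$. Each $c_j$ has finite order in $B_m$. Recall that the \emph{$\pi$-part} of an element $g$ of finite order, for a prime $\pi$, is its component in the Sylow $\pi$-subgroup of $\gp g$. Homomorphisms preserve $\pi$-parts.

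\begin{definition}
Let $x$ be a generator of $\Lambda$ and $i$ an integer. The symbol $x[i]$ has \emph{layer} $i$. Its \emph{level} is $i+\alpha(x)$ if $x\in P$, and $i+\alpha(x)+1$ if $x\in Q$. In $B_m$ it denotes the $o(x)$-part of $c_j$, where $j$ is its level.

The \emph{letters} of $B_m$ are the $P$-symbols of levels $-m,\dots,m-1$ and the $Q$-symbols of levels $-m+1,\dots,m$. The \emph{successor} of a letter $x[i]$ is $x[i+1]$ if $x\in P$ and $x[i-1]$ if $x\in Q$, provided that this is a letter.
\end{definition}

The $P$-symbols of level $m$ and the $Q$-symbols of level $-m$ are trivial in $B_m$. For a word $r$ of $\Lambda$, we write $r[i]$ for the result of replacing every $x$ by $x[i]$.

Let $\lambda=x[i]$ be a letter and $\pi=o(x)$. Taking $\pi$-parts in \eqref{BS} gives the following relations.
\begin{enumerate}
\item[(I)] If $\lambda$ has a successor $\lambda'$, then $\lambda^\pi=(\lambda')^{\kappa}$. Otherwise $\lambda^\pi=1$.
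\end{enumerate}
Here $\kappa$ is the unit modulo $\pi^{2m}$ determined by $\kappa p/\pi\equiv-q$ if $x\in P$, and by $\kappa q/\pi\equiv-p$ if $x\in Q$.

In particular, a successor is a power of the letter it succeeds. So $\gp{c_j}$ contains all $P$-letters of level $\ge j$ and all $Q$-letters of level $\le j$. Consequently the $P$-letters commute with one another, and so do the $Q$-letters. Moreover, a $P$-letter $x[i]$ commutes with a $Q$-letter $y[j]$ when $j-i<\alpha(x)-\alpha(y)$.

These commutations and (I) form a presentation of $B_m$. Indeed, defining $c_j$ as the product of the letters of level $j$ recovers the original relations.

\begin{definition}
The quotient $\Delta_m$ of $B_m$ is defined by the letters of $B_m$, the relations (I), and the following relations.
\begin{enumerate}
\item[(II)] Any two $P$-letters commute, and any two $Q$-letters commute. A $P$-letter $x[i]$ commutes with a $Q$-letter $y[j]$ when $j-i<\delta(x,y)$.
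\item[(III)] $[z_e,r_e][i]=1$, whenever all the symbols in this word are letters.
\end{enumerate}
\end{definition}

Within one layer, (II) and (III) are the relations (ii) and (iii) of $\Lambda$. We merge all these relations into the commutator $[VZ,UR]$, where
\[
U=\prod_{x\in P}x[-\beta(x)],\qquad V=\prod_{y\in Q}y[-\beta(y)-1],
\]
\[
Z=\prod_{e=1}^sz_e[3s-e],\qquad R=\prod_{e=1}^sr_e[3s-e].
\]
All the levels occurring here lie between $-1$ and $4s+1$.

For each generator $x$ choose an integer $\varepsilon_x$ congruent to $1$ modulo $o(x)^{4s+2}$ and to $0$ modulo $(pq/o(x))^{4s+2}$. Let $w$ be obtained from $[VZ,UR]$ by replacing each symbol $x[i]$, of level $j$, with $c_j^{\varepsilon_x}$. We define
\[
\Gamma=\gp{c,t\mid c^pt^{-1}c^qt=1,\ w=1}.
\]

Let $w_i$ be obtained from $w$ by adding $i$ to all subscripts. The kernel $K$ of the map $\Gamma\to\mathbb Z$ given by $c\mapsto0$, $t\mapsto1$ is presented by all the $c_j$, the relations \eqref{BS}, and the relations $w_i=1$. We say that $w_i$ \emph{fits} in $B_M$ if all its subscripts have absolute value less than $M$.

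\begin{lemma}\label{merge}
Every $w_i$ which fits in $B_M$ is trivial in $\Delta_M$. Conversely, fix $m$ and let $M$ be sufficiently large. Then the relations \textup{(II)} and \textup{(III)} on symbols of levels in $[-m,m]$ hold in the quotient of $B_M$ by the $w_i$ which fit.
\end{lemma}

\begin{proof}
In $B_M$, the element $c_j^{\varepsilon_x}$ differs from the $o(x)$-part of $c_j$ by a power of $c_j^{(pq)^{4s+2}}$. Such a factor commutes with every generator occurring in $w_i$, so it does not affect the commutator. Hence $w_i$ equals $[VZ,UR]$ with all layers increased by $i$. We write the argument for $i=0$.

The letters of $V$ have level at most $2s$, and those of $Z$ and $R$ have level at least $2s$. So in $B_M$ the letters of $V$ commute with all letters of $R$, and the letters of $VZ$ all lie in $\gp{c_{2s}}$. Since their orders are coprime, each letter of $VZ$ is a power of $VZ$. In the same way, each letter of $U$ is a power of $U$.

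Next, the relations (II) imply that
\begin{equation}\label{other}
z_e[3s-e]\ \text{ commutes with $U$ and with $r_f[3s-f]$ for all $f\neq e$.}
\end{equation}
To check this, we need $e-f<\delta(z_e,y)$ for $y=v,y_1,\dots,y_f$. If $f>e$, it holds because $\delta\ge0$. If $f<e$, then \eqref{delta} gives $\delta(z_e,y)\ge2(e-f)>e-f$.

In $\Delta_M$, the relations (II) also give $[V,U]=1$. Together with \eqref{other} and (III), this proves $[VZ,UR]=1$.

Conversely, suppose that $[VZ,UR]=1$ in a quotient of $B_M$. Each letter of $V$ commutes with $UR$ and with $R$, and hence with each letter of $U$:
\[
\bigl[x[-\beta(x)],\ y[-\beta(y)-1]\bigr]=1\qquad(x\in P,\ y\in Q).
\]
Using the other $w_i$ and passing to successors, we find that $x[i]$ and $y[j]$ commute whenever $j-i<\beta(x)-\beta(y)$. With the commutations already true in $B_M$, this is (II). Now $z_e[3s-e]$ commutes with $UR$, so by \eqref{other} it commutes with $r_e[3s-e]$. The shifts of this relation are (III).

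Each of these deductions uses only levels within a bounded distance of the relation being deduced. So all of them are available when $M$ is large.
\end{proof}

\section{Solving the identity problem in $\Gamma$}

\begin{definition}
A set $S$ of letters of $\Delta_m$ is \emph{closed} if it contains the successors of its letters. A \emph{top} letter of $S$ is one which is not the successor of a letter of $S$. For closed $S$, the group $\Delta(S)$ is defined by the generators $S$ and those relations (I)--(III) which involve only letters of $S$.
\end{definition}

The top letters generate $\Delta(S)$. We write words as products of \emph{syllables} $\lambda^n$, with exponents in binary and reduced modulo $(pq)^{2m}$.

\begin{lemma}\label{rho}
If $T\subset S$ are closed, then $\Delta(T)$ embeds in $\Delta(S)$. From a word $g$ over $S$ one can compute a word $\rho(g)$ over $T$, with no more syllables than $g$, such that $\rho(g)=g$ whenever $g\in\Delta(T)$. The time is polynomial in $m$ and the size of $g$.
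\end{lemma}

\begin{proof}
We can remove top letters one at a time, so assume $T=S\setminus\{\lambda\}$. Write relation (I) for $\lambda$ as $\lambda^\pi=\lambda_*$, where $\lambda_*$ is a power of the successor or is empty.

Consider pairs $(g,n)\in\Delta(T)\times\mathbb Z$, with the identification $(g,n+\pi)=(g\lambda_*,n)$. Every pair has a unique representative with $0\le n<\pi$. Let the letters act by the permutations
\[
(g,n)\lambda=(g,n+1),\qquad (g,n)\mu=(g\mu,n)\quad(\mu\in T,\ 0\le n<\pi).
\]
If $\mu$ commutes with $\lambda_*$ in $\Delta(T)$, the second formula holds for every $n$, and the actions of $\lambda$ and $\mu$ commute.

We check the relations of $\Delta(S)$. Those not involving $\lambda$ hold, and so does $\lambda^\pi=\lambda_*$. If $\mu$ commutes with $\lambda$ by (II), then it also commutes with $\lambda_*$ by (II). So the relations (II) hold.

Since $\delta\ge0$, every letter of $T$ in the layer of $\lambda$ commutes with $\lambda_*$. A relator (III) containing $\lambda$ lies in that layer and has exponent sum zero in $\lambda$. It therefore acts as the word obtained by deleting $\lambda$, which is trivial by Lemma~\ref{delete}.

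Thus $\Delta(S)$ acts, and $(1,0)g=(g,0)$ for $g\in\Delta(T)$. This proves injectivity. For an arbitrary word $g$, compute $(1,0)g=(\rho(g),n)$ with $0\le n<\pi$, syllable by syllable. A power of $\lambda$ contributes one power of $\lambda_*$, and every other syllable is copied.
\end{proof}

\begin{lemma}\label{central}
Let $T\subset S$ be closed, and suppose that the letters of $T$ are central in $\Delta(S)$. Then $\Delta(S)$ embeds in the direct product of $\Delta(S)/\gp T$ and the abelianisation of $\Delta(S)$.
\end{lemma}

\begin{proof}
The relators (II) and (III) are commutators, so the abelianisation is defined by (I). It is a direct product of cyclic groups, one for each top letter. The subgroup $\gp T$ is abelian and satisfies (I). Its image in this direct product is the abelian group defined by the relations (I) on $T$, so $\gp T$ maps injectively.
\end{proof}

For $|i|+m\le M$, let $S(i,m)$ be the following closed set of letters of $\Delta_M$: the $P$-letters of level $\ge i-m$ and the $Q$-letters of level $\le i+m$. Its $P$-letters of level $\ge i+m$ and its $Q$-letters of level $\le i-m$ are central in $\Delta(S(i,m))$. When they are killed, any relation (III) containing one of them becomes redundant by Lemma~\ref{delete}. What remains is a shift of the presentation of $\Delta_m$. We obtain a surjection
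\begin{equation}\label{window}
\Delta(S(i,m))\longrightarrow\Delta_m,\qquad c_{i+j}\longmapsto c_j,
\end{equation}
to which Lemma~\ref{central} applies.

Let $\chi\colon K\to(\mathbb Q,+)$ be the homomorphism with $\chi(c_j)=(-p/q)^j$.

\begin{lemma}\label{criterion}
A word $g$ in $c_{-m},\dots,c_m$ is trivial in $\Gamma$ if and only if $\chi(g)=0$ and $g=1$ in $\Delta_m$.
\end{lemma}

\begin{proof}
Suppose that $g=1$ in $K$. Then $\chi(g)=0$. Only finitely many relations of $K$ are needed to derive $g=1$, so by Lemma~\ref{merge} we have $g=1$ in $\Delta_M$ for some $M\ge m$. By Lemma~\ref{rho}, $g=1$ in $\Delta(S(0,m))$. By \eqref{window}, $g=1$ in $\Delta_m$.

For the converse, let $K_m=\gp{c_{-m},\dots,c_m}\le\Gamma$. The element $\omega_m$ is central in $K_m$. By Lemma~\ref{merge}, for large $M$ the relations (II) and (III) of levels in $[-m,m]$ hold in $K_M/\gp{\omega_M}$. They therefore hold in its subgroup $K_m/\gp{\omega_M}$, and in the quotient $K_m/\gp{\omega_m}$ of that subgroup. So $K_m/\gp{\omega_m}$ is a quotient of $\Delta_m$.

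Hence $g=1$ in $\Delta_m$ implies that $g$ is a power of $\omega_m$ in $\Gamma$. Since $\chi(\omega_m)\ne0$, the condition $\chi(g)=0$ then gives $g=1$.
\end{proof}

\begin{lemma}\label{fixed}
For each fixed $m$ we have $\Delta_m\preceq\Lambda$. If $m>2s+1$, then $[\Lambda,\Lambda]$ embeds in $[\Delta_m,\Delta_m]$.
\end{lemma}

\begin{proof}
We prove $\Delta(S)\preceq\Lambda$ for all closed $S$, by induction on $|S|$.

\smallskip\noindent\textbf{Case I.} Two top letters $\lambda,\mu$ lie in different layers and are not required to commute by (II).

No defining relation contains both of them. By Lemma~\ref{rho},
\[
\Delta(S)=\Delta(S\setminus\{\lambda\})*_{\Delta(S\setminus\{\lambda,\mu\})}\Delta(S\setminus\{\mu\}).
\]
The same lemma supplies the map $\rho$ needed in Lemma~\ref{amalgam}.

\smallskip\noindent\textbf{Case II.} Any two top letters lie in the same layer or commute by (II).

Then the successor of each top letter commutes with all the top letters. So the set $T$ of letters which are not top is central. In $\Delta(S)/\gp T$, the top letters satisfy the order relations (i), and letters of different layers commute. The relations (III) which contained a letter of $T$ are redundant by Lemma~\ref{delete}. Hence this quotient is a direct product, over the layers, of groups of the form $\Lambda_{T'}$. These are retracts of $\Lambda$, and Lemma~\ref{central} gives $\Delta(S)\preceq\Lambda$.

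\smallskip
For the second assertion, let $S$ be the smallest closed set containing layer $0$. It falls under Case~II, with $\Delta(S)/\gp T\cong\Lambda$. By Lemma~\ref{central}, the commutator subgroup of $\Delta(S)$ maps isomorphically onto $[\Lambda,\Lambda]$. By Lemma~\ref{rho}, it is a subgroup of $[\Delta_m,\Delta_m]$.
\end{proof}

The exponent of the running time in Lemma~\ref{fixed} may depend on $m$. The next lemma removes this dependence.

\begin{lemma}\label{uniform}
With an oracle for $\Lambda$, one can decide whether a word is trivial in $\Delta_M$ in time polynomial in $M$ and the size of the word.
\end{lemma}

\begin{proof}
Put $m=s+1$. We may assume $M\ge m$. Let $S_i=S(i,m)$ for $|i|\le M-m$.

In any defining relation of $\Delta_M$, the level of a $Q$-letter exceeds that of a $P$-letter by at most $2s+1<2m$. So all the letters of the relation lie in one $S_i$. Also, the indices $i$ for which $S_i$ contains a given letter form a non-empty interval. By Lemma~\ref{rho}, it follows that $\Delta_M$ is the fundamental group of a segment of groups, with vertex groups $\Delta(S_i)$ and edge groups $\Delta(S_i\cap S_{i+1})$.

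By \eqref{window} and Lemma~\ref{central}, a word of a vertex group is trivial if and only if it is trivial in the fixed group $\Delta_m$ and in the abelianisation. The first test is provided by Lemma~\ref{fixed}. The second is modular arithmetic with numbers of $O(M)$ digits.

Write a given word with $n$ syllables as a closed path in the segment, with $O(nM)$ edges and with words of the vertex groups at its vertices. Where the path turns back, let $g$ be the word at that vertex. Compute $\rho(g)$ for the edge group, and test whether $g=\rho(g)$. If so, remove the two edges and place $\rho(g)$ at the adjacent vertex.

The number of syllables never increases, so this process takes polynomial time. If it stops while edges remain, the word is nontrivial by the normal form theorem. Otherwise one test in a vertex group decides the question.
\end{proof}

\begin{theorem}\label{ThGroup}
Every finitely presented group $G$ embeds in a $(2,\ell')$-group $\Gamma$, given as a semigroup with identity by two generators $a,b$ and relations of the form
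\[
(ab)^p(ba)^q=1,\qquad A=1,
\]
such that $G\preceq\Gamma$ and $\Gamma\preceq G$.
\end{theorem}

\begin{proof}
Take the group $\Gamma$ of Section~2.1. By Lemma~\ref{criterion}, there is a surjection $K_m\to\Delta_m$ whose kernel meets $\ker\chi$ trivially. Hence $[K_m,K_m]\cong[\Delta_m,\Delta_m]$. For large $m$ this group contains $G$, by Lemma~\ref{fixed} and Theorem~\ref{ThLambda}. So $G$ embeds in $\Gamma$, and in particular $G\preceq\Gamma$.

A word of length $n$ in $c^{\pm1},t^{\pm1}$ is nontrivial unless its exponent sum in $t$ is zero. In that case rewrite it as a word of length at most $n$ in $c_{-n},\dots,c_n$. Lemmas~\ref{criterion} and~\ref{uniform} then decide in polynomial time whether it is trivial. Thus $\Gamma\preceq\Lambda\preceq G$.

Finally, put $a=t$ and $b=t^{-1}c$. The first relation becomes $(ab)^p(ba)^q=1$; positive presentations of this kind are also used in \cite{FGN}. The semigroup with identity defined by this relation alone is already a group. Indeed, the left side begins and ends with $a$, so $a$ is invertible. Removing these two letters leaves an invertible word which begins and ends with $b$, so $b$ is invertible. Hence $w$ is equal in this group to a positive word $A$ in $a,b$.
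\end{proof}

\section{The identity and divisibility problems for $(k,\ell)$-semigroups}

\begin{theorem}\label{ThMain}
For every $(k,\ell)$-semigroup $\Pi$ there is a $(2,\ell')$-group $\Gamma$ on two generators with the following properties.
\begin{enumerate}
\item The maximal subgroup of $\Pi$ embeds in $\Gamma$.
\item The identity problems of $\Pi$ and $\Gamma$ are equivalent.
\item The left and right divisibility problems of $\Pi$ reduce to the identity problem of $\Gamma$.
\end{enumerate}
In particular, $\Pi$ has solvable identity problem if and only if its maximal subgroup embeds in a $(2,\ell')$-group with solvable identity problem.
\end{theorem}

\begin{proof}
By Makanin's theorem, quoted in the Introduction, the maximal subgroup $G$ of $\Pi$ is finitely presented, and the three problems for $\Pi$ reduce to the identity problem of $G$. The latter reduces to the identity problem of $\Pi$, because $G$ is a finitely generated subsemigroup of $\Pi$. Now apply Theorem~\ref{ThGroup} to $G$.
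\end{proof}

\begin{remark}
Every recursively enumerable Turing degree is the degree of the identity problem of a finitely presented group \cite{Cl1}. By Theorem~\ref{ThGroup}, every such degree occurs for a $(2,\ell')$-group. With one relation only solvable problems occur \cite{Mag}. So the number $2$ in Theorems~\ref{ThGroup} and~\ref{ThMain} cannot be lowered.
\end{remark}

\section{Embeddings of $(k,\ell)$-semigroups}

We show that part (1) of Theorem~\ref{ThMain} has no analogue for the whole semigroup. Embeddings in this section preserve the identity. The notation of the earlier sections is no longer in force.

A non-empty invertible word of a $(k,\ell)$-semigroup is \emph{minimal} if it has no proper non-empty invertible prefix. Each invertible word factors uniquely into minimal words. We call the elements represented by the minimal factors of the defining words \emph{pieces}. We use two known results.

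\begin{enumerate}
\item[(A)] The maximal subgroup has a group presentation with $k$ relations whose generators are the distinct pieces. This is Makanin's presentation, in the form of \cite[Theorem~3.7]{Zh}.
\item[(B)] In a group with $N$ generators and $k<N$ relations, some $N-k$ of the generators freely generate a free subgroup (N.~S.~Romanovskii \cite{Ro}).
\end{enumerate}

The following lemma is also known (see \cite[\S2]{NB}). We include its short proof.

\begin{lemma}\label{piece}
Every minimal word represents a piece.
\end{lemma}

\begin{proof}
A minimal word is the first minimal factor of some word equal to $1$. So it suffices to show that all minimal factors of words equal to $1$ represent pieces. This is true for the empty word. We check that it is preserved by inserting or deleting a defining word $A_i$.

An insertion between minimal factors, or at an end, adds only the minimal factors of $A_i$. An insertion inside a minimal factor $XY$, with $X,Y$ non-empty, gives the equal word $XA_iY$, and this word is again minimal. Indeed, suppose $XA'$ is invertible for a prefix $A'$ of $A_i$. Then $A'$ is both left and right invertible, so $X$ is invertible, which is impossible. All other proper non-empty prefixes of $XA_iY$ are equal to proper non-empty prefixes of $XY$.

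A deletion reverses one of these two operations, so it creates no new value of a minimal factor.
\end{proof}

\begin{theorem}
For every $k$ there is a finitely presented special semigroup with solvable identity problem which does not embed in a $(k,\ell)$-semigroup for any $\ell$.
\end{theorem}

\begin{proof}
Choose a prime $n>(k+1)\binom{k+2}{2}$. Let $\Pi$ have the generators $g,x_i,y_j$ $(0\le i,j<n)$ and the relations
\[
g^n=1,\qquad x_iy_j=g^{ij}.
\]
Since $g$ is invertible, these are equivalent to relations with right side $1$. Read from left to right, they form a terminating and confluent rewriting system. So the identity problem is solvable, $g$ has order $n$, and $y_jx_i\neq1$ for all $i,j$.

Suppose $\Pi$ embeds in a $(k,\ell)$-semigroup $\Pi'$. We have $x_iy_0=x_0y_j=1$, while the reversed products are not $1$. Hence no $x_i$ or $y_j$ is invertible in $\Pi'$.

Represent $x_i$ by a word $U_iX_i$ of $\Pi'$, where $U_i$ is the longest invertible prefix. Represent $y_j$ by a word $Y_jV_j$, where $V_j$ is the longest invertible suffix. The word $X_iY_j$ is non-empty and invertible. It is minimal, because $X_i$ has no non-empty invertible prefix and $Y_j$ has no non-empty invertible suffix. By Lemma~\ref{piece}, the element
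\[
\gamma_{ij}=U_i^{-1}g^{ij}V_j^{-1}
\]
is a piece. For $i\ne i'$ and $j\neq j'$, the element
\begin{equation}\label{rect}
\gamma_{ij}\gamma_{i'j}^{-1}\gamma_{i'j'}\gamma_{ij'}^{-1}=U_i^{-1}g^{(i-i')(j-j')}U_i
\end{equation}
has order $n$.

By (A) and (B), all the pieces, with at most $k$ exceptions, lie in one free subgroup. Colour the position $(i,j)$ with $\gamma_{ij}$ if this piece is exceptional, and with one further colour otherwise. At most $k+1$ colours are used.

In each column, two of the first $k+2$ positions have the same colour. By the choice of $n$, two columns give the same pair of rows and the same colour. For these four positions, the element \eqref{rect} is either trivial or lies in a free group. This contradicts its having order $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} S.~I.~Adian, \emph{Defining relations and algorithmic problems for groups and semigroups}, Trudy Mat. Inst. Steklov \textbf{85} (1966).

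\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem{Bo} V.~V.~Borisov, \emph{Simple examples of groups with unsolvable word problem}, Mat. Zametki \textbf{6} (1969), 521--532.

\bibitem{Cl1} C.~R.~J.~Clapham, \emph{Finitely presented groups with word problems of arbitrary degrees of insolubility}, Proc. London Math. Soc. (3) \textbf{14} (1964), 633--676.

\bibitem{Cl2} C.~R.~J.~Clapham, \emph{An embedding theorem for finitely generated groups}, Proc. London Math. Soc. (3) \textbf{17} (1967), 419--430.

\bibitem{FGN} I.~Foniqi, R.~D.~Gray and C.-F.~Nyberg-Brodda, \emph{Membership problems for positive one-relator groups and one-relation monoids}, arXiv:2305.15672.

\bibitem{Hi} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

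\bibitem{KLR} M.~Kegel, S.~Y.~Li and Q.~Ren, \emph{Small undecidable groups and unrecognizable 4-manifolds}, arXiv:2609.10461.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mag} W.~Magnus, \emph{Das Identit\"atsproblem f\"ur Gruppen mit einer definierenden Relation}, Math. Ann. \textbf{106} (1932), 295--307.

\bibitem{Mak} G.~S.~Makanin, \emph{On the identity problem for finitely presented groups and semigroups}, dissertation, Steklov Mathematical Institute, 1966; translated by C.-F.~Nyberg-Brodda, arXiv:2102.00745.

\bibitem{NB} C.-F.~Nyberg-Brodda, \emph{On the word problem for special monoids}, arXiv:2011.09466.

\bibitem{Ro} N.~S.~Romanovskii, \emph{Free subgroups of finitely presented groups}, Algebra i Logika \textbf{16} (1977), 88--97.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Zh} L.~Zhang, \emph{Applying rewriting methods to special monoids}, Math. Proc. Cambridge Philos. Soc. \textbf{112} (1992), 495--505.

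\bibitem{Two} \emph{Undecidability in two-relator presentations and four-manifolds}, preprint, arXiv:2612.23192 (2026).

\end{thebibliography}

\end{document}
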